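\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sfE}{\mathsf E}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bfa}{\mathbf a}
\newcommand{\Gn}{\widehat G_K(n)}
\newcommand{\afS}{\widehat{\mathcal S}_K(n,r)}
\newcommand{\afW}{\widehat{\mathfrak S}_r}
\newcommand{\zr}{\widehat\zeta_{r,K}}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
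\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{An Elementary Proof of Affine Schur--Weyl Duality for Loop Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gn$ be the Laurent polynomial loop semigroup over a commutative ring $K$, and let $\afS$ be the affine Schur algebra. Fu proved that $K\Gn$ maps onto $\afS$ when $K$ is a field with $|K|>r$. For such $K$ and $n\geq2$, he also proved that the centralizer of $\Gn$ on the affine tensor space is the group algebra of the extended affine symmetric group.

We give short, self-contained proofs of both assertions, based on one finite difference identity. They show that the map is surjective if and only if every residue field of $K$ has at least $r$ elements, and that the centralizer theorem holds for $n\geq 2$ over every commutative ring. As applications, we recover the center and the finite-dimensional irreducible modules of $\afS$.
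\end{abstract}

\maketitle

\section{Introduction}

Schur--Weyl duality says that $GL_n$ and the symmetric group $\fS_r$ generate each other's centralizers on the $r$-th tensor power of the natural module. For infinite fields, see \cite{CL,Gr80}. Benson and Doty \cite{BD} proved it for fields with more than $r$ elements, and Cruz \cite{Cruz} treated commutative rings containing enough scalars with invertible differences.

In the affine theory, $\fS_r$ is replaced by the extended affine symmetric group $\afW$, whose centralizer on the affine tensor space $\Omega_K^{\ot r}$ is the affine Schur algebra $\afS$; see \cite{GV,Gr99,Lu99}. Over infinite fields, Yang \cite{Yang1} realized $\afS$ as a quotient of a semigroup algebra. Recently Fu \cite{Fu} considered the larger semigroup
\[
\Gn=M_n(K[t,t^{-1}])\cap GL_n(K((t)))
\]
and the natural homomorphisms
\[
\zr:K\Gn\longrightarrow\afS,\qquad
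\rho_{r,K}:K\afW^{\,\mathrm{op}}\longrightarrow\End_{\afS}(\Omega_K^{\ot r}).
\]
His duality theorem has two parts. First, $\zr$ is surjective if $K$ contains $r+1$ elements with invertible differences, in particular if $K$ is a field with $|K|>r$ \cite[Ths.~4.6, 4.8]{Fu}. The proof uses an integral form of the enveloping algebra of $\widehat{\mathfrak{gl}}_n$, its BLM realization, and earlier theorems on generators of $\afS$. Second, $\rho_{r,K}$ is an isomorphism if $n\geq2$ and $K$ is a unique factorization domain; when both hypotheses on $K$ hold, the same is true with $\Gn$ in place of $\afS$ \cite[Ths.~5.12, 5.13]{Fu}. This is proved by passing to a field of fractions, applying Galois theory and the semisimple double centralizer theorem, and removing denominators one prime at a time. A quantum analogue, in characteristic zero and away from roots of unity, is due to Fu and Hu \cite{FH}.

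In this paper we prove both parts by direct computation, in the following stronger form. Here $K$ is any commutative ring.
\begin{itemize}
\item[(A)] The map $\zr$ is surjective if and only if every residue field of $K$ has at least $r$ elements (Theorem~\ref{surjective}).
\item[(B)] If $n\geq2$, then $K\afW^{\,\mathrm{op}}$ maps isomorphically onto the centralizer of $\Gn$, and this is also the centralizer of $\afS$ (Theorem~\ref{centralizer}).
\end{itemize}
The starting point is that $b\mapsto b^{\ot r}$ has degree $r$, so that its differences of order $r+1$ vanish. Taking the increments to be large negative powers of $t$, we write $b^{\ot r}$, for an arbitrary Laurent polynomial matrix $b$, as a signed sum of tensor powers of elements of $\Gn$. This reduces (A) to a standard fact on symmetric tensors. Differences of order $r$ show that the image of $\zr$ always contains all symmetrized operators, and these suffice for (B). They give an explicit formula for any element of the centralizer, with a denominator that can be chosen to omit any prescribed variable. It follows that there is no denominator.

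Several ingredients are known, although we prove all that (A) and (B) require. The difference identity is the usual polarization formula, or the calculus of deviations of \cite{EM}. Lemma~\ref{powers} is the case of free modules of a criterion recorded by Rydh \cite[\S1.2]{Rydh}, which refines \cite[Lem.~2.3.1]{Fe}. Yang \cite{Yang1} already deduced surjectivity over infinite fields from the nonvanishing of homogeneous polynomials. Our proof of (B) adapts Morita's argument that a generator has the double centralizer property, together with Higman's description \cite{Hi} of maps factoring through an induced module as traces. The polynomial in Lemma~\ref{dual} is the top double Schubert polynomial, whose vanishing property is well known \cite[Ch.~VI]{Mac}. The principle that (B) is decided in codimension one underlies both \cite{Fu} and \cite{FH}; formula \eqref{delta} below is an explicit substitute for their local analysis.

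Section~2 describes $\afS$ as an algebra of symmetric tensors. Sections~3 and~4 prove (A) and (B). Section~5, which is not needed for the duality, deduces Fu's results on the center and on irreducible modules.

\begin{Not}
Throughout, $K$ is a nonzero commutative ring with unity and $n,r\geq1$. Tensor products and endomorphisms are taken over $K$. A residue field of $K$ is a quotient by a maximal ideal. We put $\sfM=M_n(K[t,t^{-1}])$ and write $I$ for its identity element.
\end{Not}

\section{Affine Schur algebras and symmetric tensors}

This section fixes the two actions on the affine tensor space. The definitions agree with those of \cite{Fu}.

\subsection{The affine tensor space}
Let $\Omega_K=K[t,t^{-1}]^n$, with standard basis $\omega_1,\ldots,\omega_n$ over $K[t,t^{-1}]$. Set
\[
\sfT=\Omega_K^{\ot r},\qquad \sfP=K[x_1^{\pm1},\ldots,x_r^{\pm1}],\qquad \sfH=K\afW,
\]
where $\afW=\mathbb Z^r\rtimes\fS_r$. Then $\sfH=\bigoplus_{w\in\fS_r}\sfP w$, with $wfw^{-1}=w(f)$ for $f\in\sfP$ and $w(x_k)=x_{w(k)}$. The algebra $\sfH$ acts on $\sfT$ from the right: $x_k$ multiplies the $k$-th factor by $t^{-1}$, and
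\[
(v_1\ot\cdots\ot v_r)w=v_{w(1)}\ot\cdots\ot v_{w(r)}\qquad(w\in\fS_r).
\]
The tensors $\omega_{i_1}\ot\cdots\ot\omega_{i_r}$ with $1\leq i_k\leq n$ form a $\sfP$-basis of $\sfT$, and $\fS_r$ permutes this basis. The affine Schur algebra is $\sfS=\afS=\End_{\sfH}(\sfT)$.

\subsection{Symmetric tensors of matrices}
Since $\sfT=(K^n)^{\ot r}\ot\sfP$, we have
\[
\sfE:=\End_{\sfP}(\sfT)=M_n(K)^{\ot r}\ot\sfP=\sfM^{\ot r},
\]
where $\sfM^{\ot r}$ acts on $\sfT$ factor by factor. For $\psi\in\sfE$ and $w\in\fS_r$, define $\psi^w(u)=\psi(uw^{-1})w$. Then $(b_1\ot\cdots\ot b_r)^w=b_{w(1)}\ot\cdots\ot b_{w(r)}$. As $\sfP$ and $\fS_r$ generate $\sfH$, we obtain
\begin{equation}\label{sym}
\sfS=(\sfM^{\ot r})^{\fS_r}.
\end{equation}
In these terms, $\zr(g)=g^{\ot r}$ for $g\in\Gn$. We call $\Sym(\psi)=\sum_{w\in\fS_r}\psi^w$ the \emph{symmetrization} of $\psi\in\sfE$.

\section{Surjectivity for loop semigroups}

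We first find the image of $\zr$ over an arbitrary ring, and then decide when it is all of $\sfS$.

\subsection{The image of the semigroup algebra}
For $b_0,b_1,\ldots,b_d\in\sfM$ we have
\begin{equation}\label{difference}
\sum_{J\subseteq\{1,\ldots,d\}}(-1)^{d-|J|}\Bigl(b_0+\sum_{j\in J}b_j\Bigr)^{\ot r}
=\sum b_{j_1}\ot\cdots\ot b_{j_r},
\end{equation}
where the right-hand sum runs over the sequences in $\{0,\ldots,d\}^r$ that contain each of $1,\ldots,d$. Indeed, on expanding the left side, a sequence whose set of nonzero entries is $U$ receives the coefficient $\sum_{J\supseteq U}(-1)^{d-|J|}$. This is $1$ if $U=\{1,\ldots,d\}$ and $0$ otherwise.

\begin{Prop}\label{image}
The image of $\zr$ is the $K$-span of $\{b^{\ot r}\mid b\in\sfM\}$. It contains $\Sym(\psi)$ for every $\psi\in\sfE$.
\end{Prop}

\begin{proof}
Let $b\in\sfM$, and choose $N$ with $t^Nb\in M_n(K[t])$. Apply \eqref{difference} with $d=r+1$, $b_0=b$ and $b_j=t^{-N-j}I$ for $j\geq1$. The right side is an empty sum, so
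\[
b^{\ot r}=\sum_{\emptyset\neq J\subseteq\{1,\ldots,r+1\}}(-1)^{|J|-1}g_J^{\ot r},
\qquad g_J=b+\sum_{j\in J}t^{-N-j}I.
\]
The matrix $t^{N+\max J}g_J$ lies in $I+tM_n(K[t])$ and is therefore invertible over $K[[t]]$. Hence $g_J\in\Gn$, which proves the first assertion.

For $d=r$ and $b_0=0$, the right side of \eqref{difference} is $\Sym(b_1\ot\cdots\ot b_r)$. The second assertion follows by linearity.
\end{proof}

\subsection{The surjectivity criterion}
It remains to see when tensor powers span the symmetric tensors.

\begin{Lem}\label{powers}
Let $V$ be a free $K$-module. If every residue field of $K$ has at least $r$ elements, then the tensors $b^{\ot r}$ with $b\in V$ span $(V^{\ot r})^{\fS_r}$. The converse holds if $V$ has rank at least $2$.
\end{Lem}

\begin{proof}
Fix a basis $(\beta_i)$ of $V$. For a multi-index $\alpha$ with sum $r$, let $e_\alpha$ be the sum of the basis tensors in which each $\beta_i$ occurs $\alpha_i$ times. The $e_\alpha$ form a basis of $(V^{\ot r})^{\fS_r}$, and
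\[
\Bigl(\sum_i y_i\beta_i\Bigr)^{\ot r}=\sum_\alpha y^\alpha e_\alpha\qquad(y_i\in K).
\]
Each $e_\alpha$ involves finitely many $\beta_i$, so for the first assertion we may assume that $V$ has finite rank $d$. If the tensor powers do not span, the quotient by their span is nonzero and finitely generated, so it maps onto a residue field $\kappa$. This gives a nonzero $K$-linear map $\ell:(V^{\ot r})^{\fS_r}\to\kappa$ for which the polynomial $F=\sum_\alpha\ell(e_\alpha)Y^\alpha$ vanishes on $\kappa^d$. Evaluation at the coordinate vectors shows that no $Y_i^r$ occurs in $F$. Thus $F$ has degree less than $r\leq|\kappa|$ in each variable. Hence $F=0$, a contradiction.

Conversely, suppose that $|K/\fm|=q<r$. Then
\[
y_1^{r-1}y_2-y_1^{r-q}y_2^q=y_1^{r-q-1}(y_1^qy_2-y_1y_2^q)\in\fm
\]
for all $y_1,y_2\in K$. In any linear combination of tensor powers, the coefficients of $e_{(r-1,1,0,\ldots)}$ and $e_{(r-q,q,0,\ldots)}$ are therefore congruent modulo $\fm$. So $e_{(r-1,1,0,\ldots)}$ is not such a combination.
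\end{proof}

\begin{Thm}\label{surjective}
The homomorphism $\zr:K\Gn\to\afS$ is surjective if and only if every residue field of $K$ has at least $r$ elements. In particular, for a field $K$ it is surjective if and only if $|K|\geq r$.
\end{Thm}

\begin{proof}
Combine \eqref{sym} and Proposition~\ref{image} with Lemma~\ref{powers} for $V=\sfM$, which is free of infinite rank over $K$.
\end{proof}

\begin{Rem}
Elements with invertible differences remain distinct in every residue field, so Theorem~\ref{surjective} contains \cite[Ths.~4.6, 4.8]{Fu}. The boundary case $|K|=r$ has no analogue for $GL_n(K)$, where surjectivity fails for $K=\mathbb F_2$ and $n=r=2$ \cite{BD}.
\end{Rem}

\section{The double centralizer property}

In this section $n\geq2$, and there is no condition on $K$. From Section~3 we use only the second assertion of Proposition~\ref{image}.

\subsection{Vandermonde products}
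Put
\[
\Delta=\prod_{k<l}(x_k-x_l),\qquad
\Delta_i=\prod_{k<l,\ k,l\neq i}(x_k-x_l)\quad(1\leq i\leq r),
\]
where an empty product is $1$. Note that $\Delta_i$ does not involve $x_i$.

\begin{Lem}\label{division}
$(1)$ Products of differences $x_k-x_l$ with $k\neq l$ are non-zero-divisors in $\sfP$.

$(2)$ If $f_1,\ldots,f_r\in\sfP$ satisfy $\Delta_jf_i=\Delta_if_j$ for all $i,j$, then there is $f\in\sfP$ with $f_i=\Delta_if$ for all $i$.
\end{Lem}

\begin{proof}
Embed $\sfP$ in the ring $K((x_1))\cdots((x_r))$ of iterated Laurent series. For $k<l$, the element $x_k-x_l$ has the inverse $\sum_{s\geq0}x_k^{-s-1}x_l^s$ in this ring. This proves (1). In (2), the series $f=\Delta_i^{-1}f_i$ is independent of $i$. Since $\Delta_i^{-1}$ does not involve $x_i$, only finitely many exponents of $x_i$ occur in $f$. This holds for every $i$, so $f\in\sfP$.
\end{proof}

\subsection{Maps from the tensor space to the group algebra}
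For $1\leq i\leq r$, let $\omega^{(i)}\in\sfT$ be the basis tensor with $\omega_2$ in position $i$ and $\omega_1$ in all other positions. Its stabilizer in $\fS_r$ is $\{w\mid w(i)=i\}$. Let $c_i:\sfT\to\sfP$ be the coordinate function of $\omega^{(i)}$, and define
\[
\phi_i:\sfT\longrightarrow\sfH,\qquad \phi_i(u)=\sum_{w\in\fS_r}c_i(uw^{-1})\,w.
\]
This is a homomorphism of right $\sfH$-modules. It respects the action of $\fS_r$ by a change of summation index, and that of $f\in\sfP$ because $c_i(ufw^{-1})w=c_i(uw^{-1})w(f)w=c_i(uw^{-1})wf$.

\begin{Lem}\label{dual}
For each $i$ there are finitely many $p_s\in\sfP$ and $u_s\in\sfT$ such that
\begin{equation}\label{delta}
\sum_sp_s\,\phi_i(u_s)=\Delta_i.
\end{equation}
\end{Lem}

\begin{proof}
Introduce variables $y_1,\ldots,y_r$ and expand
\[
\prod_{k<l,\ k,l\neq i}(x_k-y_l)=\sum_sp_s(x)q_s(y).
\]
Put $u_s=\omega^{(i)}q_s(x)$. Then $\phi_i(u_s)=\sum_{w(i)=i}w(q_s)\,w$, so
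\[
\sum_sp_s\,\phi_i(u_s)=\sum_{w(i)=i}\ \Bigl(\prod_{k<l,\ k,l\neq i}(x_k-x_{w(l)})\Bigr)w.
\]
If $w\neq1$ fixes $i$, then $w(l)<l$ for some $l$, and neither $l$ nor $w(l)$ equals $i$. The factor with $k=w(l)$ is then zero. Only the term $w=1$ remains, and it is $\Delta_i$.
\end{proof}

\subsection{The centralizer of the loop semigroup}
We can now prove the second half of the duality.

\begin{Thm}\label{centralizer}
Let $K$ be a commutative ring, $n\geq2$ and $r\geq1$. The right action of $\afW$ induces an isomorphism
\[
K\afW^{\,\mathrm{op}}\xrightarrow{\ \sim\ }\End_{\afS}(\Omega_K^{\ot r})=\End_{\Gn}(\Omega_K^{\ot r}).
\]
\end{Thm}

\begin{proof}
Suppose that $h\in\sfH$ annihilates $\sfT$. By \eqref{delta}, $\Delta_1h=\sum_sp_s\phi_1(u_sh)=0$. Since $\sfH$ is a free left $\sfP$-module, Lemma~\ref{division}(1) gives $h=0$. Thus the action is faithful.

Right multiplications by $\sfH$ lie in $\End_{\sfS}(\sfT)$, which is contained in $\End_{\Gn}(\sfT)$. So it suffices to show that every $\theta\in\End_{\Gn}(\sfT)$ is a right multiplication. By Proposition~\ref{image}, $\theta$ commutes with all symmetrizations.

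For $v\in\sfT$, the map $u\mapsto v\,\phi_i(u)$ is the symmetrization of the $\sfP$-linear map $u\mapsto v\,c_i(u)$. Hence
\[
\theta\bigl(v\,\phi_i(u)\bigr)=v\,\phi_i(\theta(u))\qquad(u,v\in\sfT).
\]
Take $p_s,u_s$ as in \eqref{delta}, apply this equality to the pairs $(u_s,vp_s)$, and sum over $s$. We obtain
\begin{equation}\label{hi}
\theta(v\Delta_i)=vh_i\quad(v\in\sfT),\qquad\text{where } h_i=\sum_sp_s\,\phi_i(\theta(u_s))\in\sfH.
\end{equation}
Consequently $v\Delta_jh_i=\theta(v\Delta_i\Delta_j)=v\Delta_ih_j$ for all $v$, and faithfulness gives $\Delta_jh_i=\Delta_ih_j$. Applying Lemma~\ref{division}(2) to the coefficient of each $w\in\fS_r$, we find $h\in\sfH$ with $h_i=\Delta_ih$ for all $i$. By \eqref{hi}, $\theta$ agrees with right multiplication by $h$ on $\sfT\Delta_1$, and in particular on $\sfT\Delta^2$.

Finally, the Vandermonde determinant formula gives
\[
\Delta^2=\sum_{w\in\fS_r}w\bigl(x_1^{r-1}x_2^{r-2}\cdots x_{r-1}\,\Delta\bigr).
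\]
Thus $\Delta^2$ is central in $\sfH$, and multiplication by $\Delta^2$ is a symmetrization. Therefore
\[
\theta(v)\Delta^2=\theta(v\Delta^2)=v\Delta^2h=(vh)\Delta^2\qquad(v\in\sfT).
\]
Since $\sfT$ is free over $\sfP$, we may cancel $\Delta^2$ and conclude that $\theta(v)=vh$.
\end{proof}

\begin{Rem}
The hypothesis $n\geq2$ is used only to define $\omega^{(i)}$. It cannot be dropped when $r\geq2$ \cite[Th.~5.17]{Fu}. Theorem~\ref{centralizer} applies even when $\zr$ is not surjective, for instance to $K=\mathbb Z$ or $K=\mathbb F_2$ with $r\geq3$.
\end{Rem}

\section{Centers and irreducible modules}

We end with two applications. Put $\sfZ=\sfP^{\fS_r}=K[\sigma_1,\ldots,\sigma_{r-1},\sigma_r^{\pm1}]$, where the $\sigma_k$ are the elementary symmetric polynomials. By \eqref{sym}, $\sfZ$ is a central subalgebra of $\sfS$.

\subsection{The center}
The center of $\sfS$ was determined by Yang \cite{Yang2} over infinite fields. The following extends \cite[Lem.~5.18, Th.~5.21]{Fu}, with the same deduction of the first assertion from the double centralizer property.

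\begin{Coro}
Let $n\geq2$. The center of $\afS$ is $\sfZ$. If every residue field of $K$ has at least $r$ elements, then $\zr$ maps the center of $K\Gn$ onto $\sfZ$.
\end{Coro}

\begin{proof}
By Theorem~\ref{centralizer}, a central element of $\sfS$ is right multiplication by some $h=\sum_wf_ww\in\sfH$. This map is $\sfH$-linear, so $h$ is central in $\sfH$ by faithfulness. Commutation with $x_k$ gives $f_w(x_{w(k)}-x_k)=0$, whence $f_w=0$ for $w\neq1$. Commutation with $\fS_r$ then gives $h\in\sfZ$.

Under the condition on residue fields, $\zr$ is surjective and hence sends central elements into $\sfZ$. By \eqref{sym} and Theorem~\ref{surjective} in rank one, $\sfZ$ is spanned by the elements $\zr(gI)$ with $g\in\widehat G_K(1)$. Each $gI$ is central in $\Gn$.
\end{proof}

\subsection{Irreducible modules}
Let $K$ now be an algebraically closed field. The Schur algebra $\mathcal S_K(n,d)=(M_n(K)^{\ot d})^{\fS_d}$ has irreducible modules $L(\lambda)$, indexed by the partitions $\lambda$ of $d$ with at most $n$ parts \cite[Ch.~3]{Gr80}. For $a\in K^*$, the evaluation module $L(\lambda)_a$ is $L(\lambda)$ with $g\in\Gn$ acting as $g(a)^{\ot d}$. The next result is the classification of \cite[Ths.~8.7, 8.8]{Fu}, indexed by points and partitions instead of Drinfeld polynomials.

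\begin{Thm}
The finite-dimensional irreducible $\afS$-modules are, up to isomorphism, exactly the modules
\[
L(\lambda^{(1)})_{a_1}\ot\cdots\ot L(\lambda^{(m)})_{a_m},
\]
where $a_1,\ldots,a_m\in K^*$ are distinct and the $\lambda^{(s)}$ are nonempty partitions with at most $n$ parts and total size $r$. The module determines the set of pairs $(a_s,\lambda^{(s)})$.
\end{Thm}

\begin{proof}
For $\bfa\in(K^*)^r$, let $\ev_\bfa:\sfE\to M_n(K)^{\ot r}$ evaluate the $k$-th factor at the $k$-th entry of $\bfa$. Its kernel is $\fm_\bfa\sfE$ for a maximal ideal $\fm_\bfa$ of $\sfP$. By \eqref{sym}, the ideal $J=\sfS\cap\fm_\bfa\sfE$ does not depend on the order of the entries of $\bfa$. Arrange them as $r_1$ copies of $a_1$, followed by $r_2$ copies of $a_2$, and so on, with the $a_s$ distinct. Then
\[
\ev_\bfa(b^{\ot r})=b(a_1)^{\ot r_1}\ot\cdots\ot b(a_m)^{\ot r_m}.
\]
The matrices $b(a_s)$ can be prescribed independently by interpolation, so Lemma~\ref{powers} gives
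\[
\sfS/J\cong\mathcal S_K(n,r_1)\ot\cdots\ot\mathcal S_K(n,r_m).
\]
As $K$ is algebraically closed, the irreducible $\sfS/J$-modules are the tensor products in the statement with $|\lambda^{(s)}|=r_s$, and they are pairwise non-isomorphic. On them $\sfZ$ acts by the character $\ev_\bfa|_\sfZ$. Reading off the values of the $\sigma_k$, we see that every character of $\sfZ$ has this form, for an $\bfa$ that is unique up to order.

By Schur's lemma, it remains to show that $J$ annihilates every irreducible $\sfS$-module $V$ on which $\sfZ$ acts by $\ev_\bfa|_\sfZ$. Let $\fm\subset\sfZ$ be the kernel of this character. By the Nullstellensatz, the radical of $\fm\sfP$ is $\fn=\bigcap_{w\in\fS_r}\fm_{\bfa w}$, so $\fn^c\subseteq\fm\sfP$ for some $c$. Since $\sfE$ is free over $\sfP$, we have $J\subseteq\fn\sfE$. Now $\sfE$ is a finitely generated module over the Noetherian ring $\sfZ$, so the Artin--Rees lemma \cite[Cor.~10.10]{AM} gives an $l$ with $\sfS\cap\fm^l\sfE\subseteq\fm\sfS$. Hence $J^{cl}\subseteq\fm\sfS$ annihilates $V$. The submodule $JV$ is therefore proper, and so it is zero.
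\end{proof}

\end{document}
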